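\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\efx}{\ensuremath{\mathrm{EFX}}}
\newcommand{\eps}{\varepsilon}

\title{A Contraction Proof for Rainbow Cycles and Approximate EFX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sivashankar recently showed that the rainbow cycle number satisfies $R(d)<ed$.
Through a reduction of Chaudhury et al., he obtained a randomized algorithm
for partial $(1-\eps)$-EFX allocations that leave $O(\sqrt{n/\eps})$ goods
unallocated, where $n$ is the number of additive agents. We derive both
results from one short induction, whose step contracts a star. It shows that
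if $k$ self-maps of a finite set have images of average size at most $k/2$,
then some composition of distinct maps has a fixed point. This gives
$R(d)<2d$. Applied directly to the agents, it gives a $(1-\eps)$-EFX
allocation with fewer than $\sqrt{2n/\eps}$ unallocated goods. The proofs use
no outside results, and the algorithm they describe is deterministic.
\end{abstract}

\maketitle

\section{Introduction}

A finite set $M$ of indivisible goods is to be shared among $n$ agents, and
agent $i$ has a nonnegative additive valuation $v_i$. A partial allocation
consists of disjoint bundles $X_1,\ldots,X_n\subseteq M$. The remaining goods
form the \emph{pool} $P$. The allocation is $(1-\eps)$-\efx{} if
\[
  (1-\eps)\,v_i(X_j\setminus\{g\})\le v_i(X_i)
  \qquad\text{for all agents $i,j$ and all $g\in X_j$}.
\]
For $\eps=0$ this is the \efx{} condition of Caragiannis et al.~\cite{CKMPSW},
which can always be met with a pool of at most $n-1$ goods \cite{CKMS}.

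Chaudhury, Garg, Mehlhorn, Mehta, and Misra \cite{CGMMM} found that a sublinear
pool suffices for each fixed $\eps>0$. After several improvements
\cite{BBK,AACGMM,CSSS}, Sivashankar \cite{Siv} reached $O(\sqrt{n/\eps})$ with
a randomized algorithm. We give a simpler proof of his theorem, in the
following stronger form.

\begin{theorem}\label{thm:efx}
Let $0<\eps<1$. Any $n$ agents with additive valuations have a partial
$(1-\eps)$-\efx{} allocation whose pool contains fewer than $\sqrt{2n/\eps}$
goods. It can be computed deterministically in time polynomial in the input
size and $1/\eps$.
\end{theorem}

The earlier sublinear bounds all pass through an extremal problem. Let $G$ be a
digraph whose vertices are partitioned into nonempty classes $V_1,\ldots,V_k$.
Call $G$ \emph{admissible} if each vertex receives an edge from every class
except its own, and call a directed cycle \emph{rainbow} if its vertices lie in
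distinct classes. The \emph{rainbow cycle number} $R(d)$ is the maximum number
of classes in an admissible digraph with no rainbow cycle and at most $d$
vertices per class. It is at least $d$ \cite{CGMMM}, and
Table~\ref{tab:bounds} lists the upper bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Source & Upper bound on $R(d)$ & Pool size for fixed $\eps$\\
\midrule
Chaudhury et al.\ \cite{CGMMM} & $d^4+d$ & $O(n^{4/5})$\\
Berendsohn et al.\ \cite{BBK} & $d^{2+o(1)}$ & $n^{2/3+o(1)}$\\
Akrami et al.\ \cite{AACGMM}, Chashm Jahan et al.\ \cite{CSSS}
  & $O(d\log d)$ & $O(\sqrt{n\log n})$\\
Sivashankar \cite{Siv} & $ed$ & $O(\sqrt n)$, randomized\\
This paper & $2d-1$ & $O(\sqrt n)$, deterministic\\
\bottomrule
\end{tabular}
\medskip
\caption{Rainbow cycle bounds and the accompanying \efx{} guarantees.}
\label{tab:bounds}
\end{table}

The proof in \cite{Siv} has three parts. A short count of Hamiltonian paths in
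transversals, followed by the AM--GM inequality and a factorial estimate,
bounds $R(d)$. A sampling argument then finds a rainbow cycle. Finally, the
reduction of \cite{CGMMM} is quoted. That reduction splits the pool into
high-demand and low-demand goods at a threshold $d$, builds a multipartite
graph on copies of the agents, and optimizes over $d$.

\subsection{Our Contributions}

\begin{itemize}
\item We replace the counting and the sampling by a single induction about
self-maps of a finite set (Theorem~\ref{thm:maps}). Each step deletes one map
and contracts one of its stars. The star is chosen by averaging.

\item The induction allows the images of the maps to overlap and needs only
their total size. It therefore applies to the agents themselves, with no
threshold, no division of the pool, and no multipartite graph.
Section~\ref{sec:efx} contains the entire fair-division argument.

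\item The same theorem gives $R(d)<2d$ and finds the cycle in deterministic
polynomial time (Corollary~\ref{cor:R}). A deterministic algorithm at a linear
threshold was left open in \cite{Siv}.
\end{itemize}

Two ingredients have clear precedents. The update rules in
Section~\ref{sec:efx} are adapted from \cite{CKMS,CGMMM} and include the
envy-cycle rotation of Lipton et al.~\cite{LMMS}. The estimate
\eqref{eq:valuable} also comes from \cite{CGMMM}. The nearest relative of our
contraction is the compression of Berendsohn, Boyadzhiyska, and Kozma
\cite{BBK}, who also introduced the fixed-point view of the problem. They spend
several classes to merge two vertices of one class, and they undo the merge
using the fact that a cycle meets that class only once. We spend one class to
merge vertices from many classes.

\section{From Self-Maps to Approximate EFX}\label{sec:efx}

Given maps $f_1,\ldots,f_k$ from a set $Y$ to itself, draw an arc of color $i$
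from $y$ to $f_i(y)$ for every $y$ and $i$. A \emph{rainbow cycle of the maps}
is a directed cycle, possibly a loop, on which no color is repeated. The next
theorem is proved in Section~\ref{sec:contract}.

\begin{theorem}\label{thm:maps}
Let $k\ge1$, and let $f_1,\ldots,f_k$ be maps from a nonempty finite set $Y$ to
itself. If
\[
  \sum_{i=1}^k|f_i(Y)|\le\frac{k^2}{2},
\]
then the maps have a rainbow cycle, and one can be found in deterministic
polynomial time.
\end{theorem}

Relative to a partial allocation $X$, agent $i$ \emph{envies} agent $j$ if
$v_i(X_j)>v_i(X_i)$, and she \emph{covets} a set $B$ if
$(1-\eps)v_i(B)>v_i(X_i)$. A set is \emph{safe} if nobody covets a proper
subset of it. Thus $X$ is $(1-\eps)$-\efx{} exactly when its bundles are safe,
and a safe set stays safe as long as no value $v_i(X_i)$ drops. To \emph{trim}
a coveted set, delete goods one at a time for as long as the remainder can be
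kept coveted by someone. The result is both safe and coveted.

\begin{proof}[Proof of Theorem~\ref{thm:efx}]
Start with empty bundles. While $|P|^2\ge2n/\eps$, use the first of the
following rules that applies. An agent who receives a set gives up her old
bundle, and goods left without an owner join the pool.
\begin{enumerate}
\item If $P$ is coveted, trim it and give the result to an agent who covets
that result.
\item If some set $X_j\cup\{g\}$ with $g\in P$ is coveted by nobody, give it
to $j$.
\item Otherwise form a digraph $D$ on the agents. Whenever $i$ envies $j$, draw
an uncolored arc $j\to i$ carrying $X_j$. For each unenvied $j$ and each
$g\in P$, trim $X_j\cup\{g\}$ and choose an agent $c(j,g)$ who covets the
result. Draw an arc $j\to c(j,g)$ of color $g$ carrying this trimmed set. Find
a cycle of $D$, possibly a loop, with no repeated color, and give the head of
each of its arcs the set that the arc carries.
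\end{enumerate}
The sets handed out in rule~(3) are disjoint, because the arcs have distinct
tails and no color repeats. They use only the pool and the bundles given up on
the cycle. Every rule hands out safe sets and lowers nobody's value, so the
allocation remains $(1-\eps)$-\efx.

\smallskip
\emph{The cycle exists.}
If the uncolored arcs contain a cycle, take it. Otherwise, following uncolored
arcs from any agent $i$ leads to an unenvied agent $r(i)$. On the nonempty set
$Y$ of unenvied agents, define
\[
  f_g(j)=r\bigl(c(j,g)\bigr)\qquad(g\in P).
\]
Suppose that $i=c(j,g)$. Then $i$ covets $X_j\cup\{g\}$, does not envy $j$, and
does not covet $P$. Hence
\begin{equation}\label{eq:valuable}
  (1-\eps)v_i(\{g\})>v_i(X_i)-(1-\eps)v_i(X_j)
  \ge\eps\,v_i(X_i)\ge\eps(1-\eps)v_i(P).
\end{equation}
So $v_i(\{g\})>\eps v_i(P)$, and for each $i$ this holds for fewer than
$1/\eps$ goods of $P$. Therefore
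\[
  \sum_{g\in P}|f_g(Y)|
  \le\sum_{g\in P}\bigl|\{c(j,g):j\in Y\}\bigr|
  <\frac n\eps\le\frac{|P|^2}{2},
\]
and Theorem~\ref{thm:maps} gives a rainbow cycle of the maps $f_g$. Expand each
of its arcs into the colored arc $j\to c(j,g)$ and the uncolored path that
follows. This is a closed walk in $D$ with no repeated color, and it contains
the required cycle.

\smallskip
\emph{The procedure stops.}
Each step increases $\sum_i v_i(X_i)$, or preserves it and shrinks the pool, so
no allocation recurs. For the running time, scale the values to integers and
choose $W\ge1$ with $v_i(M)\le W$ for all $i$. Call a step \emph{large} if some
agent receives a set she covets. Her value then leaves zero or grows by a
factor of at least $1/(1-\eps)\ge e^{\eps}$, so there are at most
$n(1+\eps^{-1}\ln W)$ large steps. Every other step uses rule~(2) or an
uncolored cycle. The pool cannot grow in such steps, so rule~(2) is used at
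most $|M|$ times between large steps. An uncolored cycle permutes the bundles
and moves its agents up in their rankings of them, so at most $n^2$ such cycles
occur in a row. Each step takes polynomial time, which completes the proof.
\end{proof}

\section{Contracting a Star}\label{sec:contract}

Contraction creates points that may lie in the image of every map. We collect
them in a set $H$ and charge them half as much as the other points of an image.

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
We prove the following by induction on $k$. Let $H\subseteq Y$ and
$V_1,\ldots,V_k\subseteq Y\setminus H$ satisfy $f_i(Y)\subseteq H\cup V_i$ for
all $i$, and put
\[
  e_i=|H|+2|V_i|-k,\qquad E=\sum_{i=1}^k e_i .
\]
\emph{If $E\le0$, then the maps have a rainbow cycle.} The theorem is the case
$H=\varnothing$, $V_i=f_i(Y)$.

Choose $a$ with $e_a\le0$, and let $s=|H\cup V_a|$, so that $1\le s\le k$. A
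fixed point of $f_a$ is a rainbow loop. This settles $k=1$, where $f_a$ is
constant. So assume that $k\ge2$ and that $f_a$ has no fixed point. The $s$
\emph{stars}
\[
  S_u=\{u\}\cup f_a^{-1}(u)\qquad(u\in H\cup V_a)
\]
cover $Y$. Each $y\in H$ lies in two of them, namely $S_y$ and $S_{f_a(y)}$.

To \emph{contract} $S_u$, discard $f_a$ and redirect to $u$ every remaining arc
that ends in $S_u$. A rainbow cycle of the $k-1$ new maps gives one of the old
maps. Indeed, it enters $u$ at most once, so it has at most one redirected arc,
say $y\to u$ of color $i$. Replace that arc by $y\to f_i(y)\to u$, whose second
arc has the unused color $a$.

It remains to choose $u$ so that the induction hypothesis applies. For the new
maps we may use the sets $(H\setminus S_u)\cup\{u\}$ and $V_i\setminus S_u$.
Then $e_i$ becomes
\[
  e_i(u)=e_i+2-|H\cap S_u|-2|V_i\cap S_u|\qquad(i\ne a).
\]
The stars cover $H$ twice and $V_i$ at least once, so
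\[
  \sum_u e_i(u)\le se_i+2s-2|H|-2|V_i|=(s-1)e_i+e_a .
\]
Summing over $i\ne a$ gives
\[
  \sum_u\sum_{i\ne a}e_i(u)\le(s-1)(E-e_a)+(k-1)e_a=(s-1)E+(k-s)e_a\le0 .
\]
Thus $\sum_{i\ne a}e_i(u)\le0$ for some $u$, and the induction is complete.
There are at most $k$ rounds, and in each we find $u$ by trying at most $k$
stars, so the proof is a polynomial-time algorithm.
\end{proof}

\begin{corollary}\label{cor:R}
An admissible digraph with $k\ge2$ classes and at most $k^2/2$ vertices has a
rainbow cycle, which can be found in deterministic polynomial time. In
particular, $R(d)<2d$.
\end{corollary}

\begin{proof}
If some class is a single vertex, then it forms a rainbow $2$-cycle with any of
its in-neighbors in another class. Otherwise, for each vertex $y$, let $f_i(y)$
be an in-neighbor of $y$ in $V_i$ if $y\notin V_i$, and any other vertex of
$V_i$ if $y\in V_i$. Theorem~\ref{thm:maps} gives a rainbow cycle of these
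maps, and it is not a loop. An arc of color $i$ ends in $V_i$, so the vertices
of the cycle lie in distinct classes. Reversing its arcs therefore gives a
rainbow cycle of the digraph. Finally, $k\ge2d$ classes of size at most $d$
contain at most $k^2/2$ vertices.
\end{proof}

\section{Comparison with the Packing Inequality}

The bound $R(d)<ed$ is deduced in \cite{Siv} from an inequality on the class
sizes. Our proofs do not use it. It is also not implied by
Corollary~\ref{cor:R}: for example, it rules out classes of sizes $2,2,3$. We
include it for completeness. The proof is Sivashankar's count in probabilistic
form, and we claim no new idea in it.

\begin{proposition}[\cite{Siv}]
If an admissible digraph with class sizes $n_1,\ldots,n_k$ has no rainbow
cycle, then $(k-1)!\sum_i n_i\le\prod_i n_i$. If also $\max_i n_i\le d$, then
$k!\le d^{k-1}$.
\end{proposition}

\begin{proof}
Pick $x_i\in V_i$ uniformly and independently. For each permutation $\pi$,
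revealing the vertices from last to first shows that
$x_{\pi_1}\to\cdots\to x_{\pi_k}$ is a path with probability at least
$n_{\pi_k}/\prod_i n_i$, which is at least $d^{1-k}$ when $\max_i n_i\le d$.
The chosen vertices span an acyclic digraph, which has at most one Hamiltonian
path. So these $k!$ events are disjoint, and adding their probabilities gives
both inequalities.
\end{proof}

\section{Tightness}

For $k\ge2$, the example of \cite{CGMMM} showing $R(k)\ge k$ has $k$ classes of
size $k$. The maps built from it in the proof of Corollary~\ref{cor:R} have no
rainbow cycle, and their images have total size at most $k^2$. Hence the
threshold $k^2/2$ in Theorem~\ref{thm:maps} is within a factor of two of the
best possible. The bounds $d\le R(d)<2d$ leave the same gap, and we do not
settle the conjecture $R(d)=d$ of \cite{BBK}.

\end{document}
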